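# A Short Proof of the Reverse Hölder Criterion for the $L^p$ Dirichlet Problem on Lipschitz Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shen's theorem that, for a constant coefficient elliptic system of order $2\ell$ on a Lipschitz domain and $p>2$, solvability of the $L^p$ Dirichlet problem is equivalent to a reverse Hölder condition with exponent $p$. Sufficiency follows from one covering argument that reaches the exponent $p$ directly, without Gehring's lemma. Necessity follows from a size estimate for one kernel, without square functions or singular integrals. We also correct a point concerning the shape of the nontangential approach regions.

## 1. Introduction

This paper gives a new proof of the main theorem of Z. Shen [S2, Theorem 1.9], which characterizes the exponents $p>2$ for which the Dirichlet problem is solvable on a given Lipschitz domain. The only result on boundary value problems used in the proof is solvability for $p=2$.

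To fix the setting, let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain with outward normal $N$ and surface measure $\sigma$. Let
$$
\mathcal L(D)=\sum_{|\alpha|=|\beta|=\ell}a_{\alpha\beta}D^\alpha D^\beta, \tag{1.1}
$$
where the $a_{\alpha\beta}$ are real constant $m\times m$ matrices. We assume that the symbol $\mathcal L(\xi)$ is symmetric and that $\mathcal L(\xi)\eta\cdot\eta\ge\mu|\xi|^{2\ell}|\eta|^2$ for some $\mu>0$. Throughout,
$$
k=\ell-1,\qquad d=n-1,\qquad \delta(x)=\operatorname{dist}(x,\partial\Omega),\qquad \Delta(Q,r)=B(Q,r)\cap\partial\Omega .
$$

The Dirichlet problem is
$$
\mathcal L(D)u=0\ \text{ in }\Omega,\qquad D^\alpha u=f_\alpha\ \ (|\alpha|<k),\qquad \frac{\partial^ku}{\partial N^k}=g\ \text{ on }\partial\Omega, \tag{1.2}
$$
with boundary values taken nontangentially a.e. Here $g\in L^p(\partial\Omega)$. The array $\{f_\alpha\}$ belongs to $WA^p_k(\partial\Omega)$, the completion of the arrays $\{D^\alpha\phi\}_{|\alpha|<k}$, $\phi\in C_0^\infty(\mathbb R^n)$, in the norm $\sum_{|\alpha|<k}\|f_\alpha\|_p+\sum_{|\alpha|=k-1}\|\nabla_tf_\alpha\|_p$.

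The $L^p$ problem is *uniquely solvable* if all such data admit exactly one solution whose nontangential maximal function $(\nabla^ku)^*$ is in $L^p(\partial\Omega)$, and
$$
\|(\nabla^ku)^*\|_p\le C\Big\{\|g\|_p+\sum_{|\alpha|=k-1}\|\nabla_tf_\alpha\|_p\Big\}. \tag{1.3}
$$
When $\ell\ge2$ we take $\partial\Omega$ connected. This is implicit in (1.3), which locally constant data would otherwise violate for every $p$.

For $P\in\partial\Omega$ let $\Gamma_a(P)=\{x\in\Omega:|x-P|<a\delta(x)\}$. We define $(u)^*(P)=\sup_{\gamma(P)}|u|$ using any approach regions such that $\Gamma_2(P)\subset\gamma(P)\subset\Gamma_3(P)$ and the sets $\{P:x\in\gamma(P)\}$ are open. Solvability does not depend on this choice. The regions are called *thick* if
$$
\sigma\{P'\in\Delta(P,\rho):x\in\gamma(P')\}\ge c\rho^d\qquad\text{whenever }x\in\gamma(P),\ 0<\rho\le\delta(x). \tag{1.4}
$$
Every Lipschitz domain has thick approach regions (Remark 5.1).

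We say that $v$ is *flat on* $\Delta\subset\partial\Omega$ if $\mathcal L(D)v=0$ in $\Omega$, $(\nabla^kv)^*\in L^2(\partial\Omega)$, and $D^\alpha v=0$ a.e. on $\Delta$ for $|\alpha|\le k$. The reverse Hölder condition is
$$
\Big(\frac1{r^d}\int_{\Delta(Q,r)}|(\nabla^kv)^*|^p\,d\sigma\Big)^{1/p}\le C\Big(\frac1{r^d}\int_{\Delta(Q,2r)}|(\nabla^kv)^*|^2\,d\sigma\Big)^{1/2}. \tag{1.5}
$$

**Theorem 1.6.** *Let $\mathcal L(D)$ and $\Omega$ be as above and let $p>2$. For thick approach regions the following are equivalent.*

*(i) The $L^p$ Dirichlet problem for $\mathcal L(D)$ on $\Omega$ is uniquely solvable.*

*(ii) There are $C,r_0>0$ such that (1.5) holds for all $Q\in\partial\Omega$, all $0<r<r_0$ and all $v$ flat on $\Delta(Q,3r)$.*

*For the cones $\gamma=\Gamma_2$, whether thick or not, (ii) implies (i). Moreover, (i) is equivalent to (ii) with $\Gamma_3$ in place of $\Gamma_2$ on the right side of (1.5).*

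In [S2] the equivalence is stated for $\gamma=\Gamma_2$ with no mention of (1.4). However, a property of this kind is used in [S2, (4.7)] to estimate the part of a cone far from its vertex. It cannot be omitted: with $\Gamma_2$ on both sides, (1.5) fails for Laplace's equation in a box (Remark 5.2). This affects only the choice of cones, and it is the only change we make to the statement.

The $L^2$ theory for (1.2) is due to Pipher and Verchota [PV] and Verchota [V]. The passage to $p>2$ through (1.5) was introduced in [S1], following Caffarelli and Peral [CP]; see [ACDH] for a related argument. The proofs of sufficiency in [S2] and the later versions in [S3, S4] have two stages. A good-$\lambda$ inequality gives the exponents below $p$, and Gehring's lemma [G] is then needed to reach $p$.

Lemma 3.3 replaces both stages. We integrate a single level set inequality against $d\lambda/\lambda$, and a truncation parameter $K$ produces a factor $\log K$ on the left side only. The stopping balls are chosen as by Acerbi and Mingione [AM], and gaining from a nearly divergent integral is also the mechanism behind Gehring's lemma. The splitting of the boundary data is Shen's.

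For necessity we keep the outline of [S2]: cut off the solution, subtract a potential, and iterate in the exponent. There the potential is built from a Taylor-corrected fundamental solution, with separate treatment of logarithmic terms. It is then controlled by square function estimates, singular integrals and a trace lemma. (The shorter argument in [S3, Lemma 2.5] assumes solvability on *all* Lipschitz domains.)

Two observations remove these steps. First, vertical integration puts the cut-off error in the form $\sum_{|\alpha|=\ell}D^\alpha H_\alpha$, so only a kernel of size $|x|^{1-n}$ is estimated. Second, after a small translation of the solution everything is $C^k$ up to the boundary. Deriving estimates for inhomogeneous equations from Dirichlet solvability is a familiar idea for second order equations; see [MPT].

Section 2 contains the background material. Sufficiency is proved in Section 3 and necessity in Section 4. Section 5 combines them and discusses the approach regions.

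## 2. Notation and Basic Estimates

There are $c_1,c_2>0$ such that
$$
c_1r^d\le\sigma(\Delta(Q,r))\le c_2r^d, \tag{2.1}
$$
the lower bound for $r\le\operatorname{diam}\Omega$ and the upper bound for all $r$. For $F\ge0$ on $\partial\Omega$ and any $r>0$, put
$$
[F]_{s,Q,r}=\Big(\frac1{r^d}\int_{\Delta(Q,r)}F^s\,d\sigma\Big)^{1/s},\qquad \mathcal MF(Q)=\sup_{r>0}\,[F]_{1,Q,r}.
$$
The operator $\mathcal M$ is bounded on $L^s(\partial\Omega)$ for $s>1$. Splitting $F$ into its parts on and off $\Delta(Q,2r)$ gives
$$
[\mathcal MF]_{2,Q,r}\le C\sup_{\rho\ge r}\,[F]_{2,Q,\rho}. \tag{2.2}
$$

We write $\mathcal N_au(P)=\sup_{\Gamma_a(P)}|\nabla^ku|$, and $\mathcal N_a^ru(P)$ for the supremum over $\Gamma_a(P)\cap B(P,r)$. If $\hat x\in\partial\Omega$ is nearest to $x$, then $x\in\Gamma_2(P')$ for all $P'\in\Delta(\hat x,\delta(x))$. Averaging over these $P'$, we get
$$
|\nabla^ku(x)|\le\frac C{\delta(x)^d}\int_{\Delta(P,(a+2)\delta(x))}\mathcal N_2^{2\delta(x)}u\,d\sigma\qquad\text{for }x\in\Gamma_a(P). \tag{2.3}
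$$
In particular $\mathcal N_au\le C_a\mathcal M(\mathcal N_2u)$, so $L^s$ norms do not depend on the aperture, up to constants. By the usual point of density argument, neither does a.e. nontangential convergence.

It is convenient to record the data of (1.2) as an array $\mathbf f=\{f_\alpha\}_{|\alpha|\le k}$. Let $\mathcal D^s$ be the $L^s(\partial\Omega)$ closure of the arrays
$$
f_\alpha=D^\alpha\phi\ \ (|\alpha|<k),\qquad f_\alpha=D^\alpha\phi+bN^\alpha\ \ (|\alpha|=k),
$$
where $\phi\in C_0^\infty(\mathbb R^n)$ and $b\in L^s(\partial\Omega)$. Let $|\mathbf f|$ denote the length of the top part $\{f_\alpha\}_{|\alpha|=k}$, and set $g=\sum_{|\alpha|=k}\frac{k!}{\alpha!}N^\alpha f_\alpha$. For $|\alpha|<k$, the gradient $\nabla_tf_\alpha$ is the tangential part of $(f_{\alpha+e_i})_{i=1}^n$. Hence
$$
|\mathbf f|\approx|g|+\sum_{|\alpha|=k-1}|\nabla_tf_\alpha|,
$$
and $\mathcal D^s$ is identified with $WA_k^s\times L^s$. The space $\mathcal D^s$ contains the trace of every $\phi\in C^k(\mathbb R^n)$, which we again denote by $\phi$. It is preserved under multiplication by smooth functions, defined by the Leibniz rule.

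**Theorem 2.4** ([PV], [V]). *For $\mathbf f\in\mathcal D^2$, problem (1.2) has exactly one solution $u=\mathcal U\mathbf f$ with $\mathcal N_2u\in L^2(\partial\Omega)$. It satisfies $D^\alpha u\to f_\alpha$ nontangentially a.e. for $|\alpha|\le k$, and $\|\mathcal N_2u\|_2\le C\|\,|\mathbf f|\,\|_2$.*

Since $\mathcal D^p\subset\mathcal D^2$, statement (i) of Theorem 1.6 is equivalent to
$$
\|\mathcal N_2(\mathcal U\mathbf f)\|_p\le C\|\,|\mathbf f|\,\|_p\qquad\text{for all }\mathbf f\in\mathcal D^p. \tag{2.5}
$$

We also use two classical facts. First, distributional solutions of $\mathcal L(D)u=0$ are smooth and satisfy the interior estimate $|u(x)|\le C\rho^{-n}\int_{B(x,\rho)}|u|$. Second, $\mathcal L(D)$ has a fundamental matrix $E$ whose derivatives of order at most $2\ell-1$ are locally integrable, with
$$
|\nabla^{2\ell-1}E(x)|\le C|x|^{-d}. \tag{2.6}
$$
It is obtained by applying the adjugate of $\mathcal L(D)$ to the fundamental solution of $\det\mathcal L(D)$ in [H, Theorem 7.1.20].

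## 3. Sufficiency of the Condition

We prove sufficiency under a hypothesis that is weaker than (1.5) for every choice of $\gamma$.

**Theorem 3.1.** *Let $p>2$. Suppose that*
$$
[\mathcal N_2v]_{p,Q,r}\le C\,[\mathcal N_3v]_{2,Q,2r} \tag{3.2}
$$
*whenever $Q\in\partial\Omega$, $0<r<r_0$ and $v$ is flat on $\Delta(Q,3r)$. Then (2.5) holds.*

The main step is the following lemma. Its conclusion has the same exponent $p$ as its hypothesis.

**Lemma 3.3.** *Let $p>2$, and let $F\in L^2(\partial\Omega)$ and $f\in L^p(\partial\Omega)$ be nonnegative. Suppose that for each $Q\in\partial\Omega$ and $r>0$ there are $G,R\ge0$ with $F\le G+R$ on $\Delta(Q,r)$ and*
$$
[G]_{2,Q,r}\le C_0\sup_{\rho\ge r}\,[f]_{2,Q,\rho},\qquad [R]_{p,Q,r}\le C_0\sup_{\rho\ge r}\,[F+f]_{2,Q,\rho}. \tag{3.4}
$$
*Then $\|F\|_p\le C\|f\|_p$, where $C$ depends only on $n,p,C_0,c_1,c_2$.*

*Proof.* Let $K>1$, $W=\max(F,K^{(p-2)/2}f)$ and $\eta=(c_1/2c_2)^{1/2}$. We claim that for every $\lambda>0$,
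$$
\int_{\{F>\lambda\}}F^2\min(F,K\lambda)^{p-2}\,d\sigma\le C\lambda^{p-2}\int_{\{W>\eta\lambda\}}W^2\,d\sigma, \tag{3.5}
$$
with $C$ independent of $K$ and $\lambda$.

For a.e. $Q\in\{F>\lambda\}$, the set of radii $\rho$ with $[W]^2_{2,Q,\rho}>c_1\lambda^2$ is nonempty, by Lebesgue's differentiation theorem. It is bounded uniformly in $Q$, since $W\in L^2$. Choose a radius in this set that exceeds half its supremum. Vitali's lemma then gives disjoint balls $\Delta_j=\Delta(Q_j,r_j)$ such that the $\Delta(Q_j,5r_j)$ cover almost all of $\{F>\lambda\}$, and
$$
[W]^2_{2,Q_j,r_j}>c_1\lambda^2,\qquad [W]^2_{2,Q_j,\rho}\le c_1\lambda^2\quad\text{for }\rho\ge5r_j. \tag{3.6}
$$

Take $G$ and $R$ for the ball $\Delta(Q_j,5r_j)$. By (3.4) and (3.6),
$$
[G]^2_{2,Q_j,5r_j}\le CK^{2-p}\lambda^2,\qquad [R]_{p,Q_j,5r_j}\le C\lambda .
$$
Since $F\le2\max(G,R)$ on this ball,
$$
\int_{\Delta(Q_j,5r_j)}F^2\min(F,K\lambda)^{p-2}\le\int_{\Delta(Q_j,5r_j)}\big\{4(K\lambda)^{p-2}G^2+2^pR^p\big\}\le C\lambda^pr_j^d .
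$$
The set $\{W\le\eta\lambda\}$ contributes at most $\frac12c_1\lambda^2r_j^d$ to $\int_{\Delta_j}W^2$. So the first inequality in (3.6) gives
$$
\tfrac12c_1\lambda^2r_j^d\le\int_{\Delta_j\cap\{W>\eta\lambda\}}W^2 .
$$
Summing over $j$ proves (3.5).

Now integrate (3.5) against $d\lambda/\lambda$ over $(0,\Lambda)$, and put $F_\Lambda=\min(F,\Lambda)$. At each point, the values $\lambda\in(F_\Lambda/K,F_\Lambda)$ satisfy $F>\lambda$ and $\min(F,K\lambda)\ge F_\Lambda$. Hence Fubini's theorem yields
$$
\log K\int F^2F_\Lambda^{p-2}\le C\int W^2\min(W,\Lambda)^{p-2}\le C_1\int F^2F_\Lambda^{p-2}+C_1K^{p(p-2)/2}\int f^p,
$$
with $C_1$ independent of $K$ and $\Lambda$. The integral $\int F^2F_\Lambda^{p-2}$ is finite because $F\in L^2$. Choose $\log K=C_1+1$, absorb the first term on the right, and let $\Lambda\to\infty$. $\square$

**Proof of Theorem 3.1.** Let $\mathbf f\in\mathcal D^p$ and $u=\mathcal U\mathbf f$. We verify the hypothesis of Lemma 3.3 for $F=\mathcal N_2u$ and $f=|\mathbf f|$. Fix $r_1\le r_0$, small in terms of $\Omega$. If $r\ge r_1$, take $G=F$ and $R=0$. Then (3.4) follows from Theorem 2.4, using $\rho=\max(r,2\operatorname{diam}\Omega)$.

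Let $r<r_1$. In graph coordinates centered at $Q$, put $S=\{(x',\psi(x')):|x'|<4r\}$, so that $\Delta(Q,4r)\subset S\subset\Delta(Q,Cr)$. Choose a polynomial $h$ of degree less than $k$ such that $f_\alpha-D^\alpha h$ has mean zero on $S$ for all $|\alpha|<k$. Its coefficients are determined successively in decreasing order of degree, and $h=0$ if $k=0$. Repeated use of Poincaré's inequality gives
$$
\|f_\alpha-D^\alpha h\|_{L^2(S)}\le Cr^{k-|\alpha|}\|f\|_{L^2(S)},\qquad|\alpha|\le k .
$$
Let $\zeta\in C_0^\infty(B(Q,4r))$ equal $1$ on $B(Q,3r)$, with $|\nabla^j\zeta|\le Cr^{-j}$. Define
$$
u_1=\mathcal U\big(\zeta(\mathbf f-h)\big),\qquad v=u-h-u_1,\qquad G=\mathcal N_2u_1,\qquad R=\mathcal N_2v .
$$
Since $\nabla^kh=0$, we have $F\le G+R$ and $R\le F+G$. Theorem 2.4 gives $\|G\|_2\le C\|f\|_{L^2(S)}$, which implies the first inequality in (3.4).

The function $v$ is flat on $\Delta(Q,3r)$. By (3.2), (2.3) and (2.2),
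$$
[R]_{p,Q,r}\le C[\mathcal MR]_{2,Q,2r}\le C\sup_{\rho\ge r}\,[R]_{2,Q,\rho}\le C\sup_{\rho\ge r}\,[F]_{2,Q,\rho}+Cr^{-d/2}\|G\|_2 .
$$
This gives the second inequality in (3.4). Lemma 3.3 now yields (2.5). $\square$

## 4. Necessity of the Condition

In this section we estimate the part of the maximal function near the vertex.

**Theorem 4.1.** *Suppose that (2.5) holds for some $p>2$. Then there are $C,r_0>0$ and $\theta\in(0,1)$ such that*
$$
[\mathcal N_3^{\theta r}v]_{p,Q,r}\le C\,[\mathcal N_2v]_{2,Q,2r} \tag{4.2}
$$
*whenever $Q\in\partial\Omega$, $0<r<r_0$ and $v$ is flat on $\Delta(Q,3r)$.*

Let $M$ bound the Lipschitz constants of the local graphs of $\partial\Omega$, let $A=M+1$, and let $\kappa=\kappa(n,M)$ be large. The constants in Section 2, including the one in (2.5), are unchanged when $\Omega$ is dilated. So a ball $B(Q,r)$ with $\kappa r$ small may be normalized to $B(0,1)$, with $\Omega$ given in $B(0,\kappa)$ by
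$$
x_n>\psi(x'),\qquad\psi(0)=0,\qquad|\nabla\psi|\le M .
$$
The constants below do not depend on $Q$ or $r$. Put
$$
Z=\{x:|x'|<4,\ \psi(x')<x_n<4A\}\subset B(0,6A).
$$

For a bounded array $H=\{H_\alpha\}_{|\alpha|=\ell}$ vanishing outside $Z$, define
$$
w_H=\sum_{|\alpha|=\ell}(D^\alpha E)*H_\alpha .
$$
Then $w_H\in C^k(\mathbb R^n)$ and $\mathcal L(D)w_H=\sum D^\alpha H_\alpha$. By (2.6),
$$
|\nabla^kw_H(x)|\le C\int_Z\frac{|H(y)|}{|x-y|^d}\,dy . \tag{4.3}
$$

**Lemma 4.4.** *Assume (2.5). If $2\le s\le p$ and $\frac1q=\frac1s+\frac1{4n}$, then*
$$
\|\mathcal N_3(\mathcal Uw_H)\|_{L^s(\partial\Omega)}\le C\|H\|_{L^q(Z)} .
$$

*Proof.* We first show that $\|\nabla^kw_H\|_{L^s(\partial\Omega)}\le C\|H\|_q$. For $P\in\partial\Omega$ with $|P|\ge12A$, (4.3) gives $|\nabla^kw_H(P)|\le C|P|^{-d}\|H\|_1$. This suffices on that part of the boundary, by (2.1).

For $P\in\Delta(0,12A)$ and $y=(y',\psi(y')+t)\in Z$, we have $|P-y|\ge c(|P'-y'|+t)$. If $1-\frac1a=\frac1{4n}$, the function $(|\cdot|+t)^{-d}$ has norm $Ct^{-d/(4n)}$ in $L^a(\mathbb R^d)$. Write $H_t(y')=H(y',\psi(y')+t)$. Young's inequality in $y'$ and Hölder's inequality in $t$ give
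$$
\|\nabla^kw_H\|_{L^s(\Delta(0,12A))}\le C\int_0^{8A}t^{-d/(4n)}\|H_t\|_{L^q(\mathbb R^d)}\,dt\le C\|H\|_q .
$$
The last step is valid because $d/(4n)<1/4$ and the exponent conjugate to $q$ is at most $8/3$.

The lemma now follows for $s=2$ from Theorem 2.4, and for $s=p$ from (2.5). The map $H\mapsto\mathcal N_3(\mathcal Uw_H)$ is sublinear and $q<s$. So the Marcinkiewicz theorem [St, Appendix B] gives the remaining exponents. $\square$

**Lemma 4.5.** *Assume (2.5), and let $s,q$ be as in Lemma 4.4. If $\kappa r$ is small and $v$ is flat on $\Delta(Q,\kappa r)$, then*
$$
[\mathcal N_3^rv]_{s,Q,r}\le C\,[\mathcal N_2^{\kappa r}v]_{q,Q,\kappa r}. \tag{4.6}
$$

*Proof.* Normalize so that $Q=0$ and $r=1$. Let $F=\mathcal N_2^\kappa v$ on $\Delta(0,\kappa)$ and $F=0$ elsewhere. We may assume that $F\in L^q$. For $|x'|<5$ put $P=(x',\psi(x'))$ and $\Phi(x')=\mathcal MF(P)$. Then $\Phi\in L^2$ and $\|\Phi\|_q\le C\|F\|_q$.

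For a.e. such $x'$,
$$
|\nabla^jv(P+te_n)|\le C\Phi(x'),\qquad 0\le j\le k,\quad 0<t\le10A. \tag{4.7}
$$
For $j=k$ this follows from (2.3), since $ct\le\delta(P+te_n)\le t$ and $\kappa$ is large. For $j<k$ it follows by integrating in $t$ from the boundary, where $\nabla^jv$ vanishes.

Let $v_\tau(x)=v(x+\tau e_n)$ for $0<\tau<1$. This is a smooth solution in a neighborhood of $\overline Z$. Fix $\varphi\in C_0^\infty(\{|x'|<4,\ |x_n|<4A\})$ with $\varphi=1$ on $\{|x'|\le3,\ |x_n|\le3A\}$. Then $\varphi v_\tau$, extended by zero, is smooth near $\overline\Omega$.

*Step 1: the cut-off error.* In $\Omega$, the function $\mathcal L(D)(\varphi v_\tau)$ is a sum of products of a nonconstant derivative of $\varphi$ and a derivative of $v_\tau$ of order at most $2\ell-1=\ell+k$. Move up to $\ell$ derivatives outside by the Leibniz rule. The result is a linear combination of terms $D^\alpha b$, where
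$$
|\alpha|\le\ell,\qquad b=D^\nu\varphi\,D^\beta v_\tau,\qquad\nu\ne0,\qquad|\beta|\le k .
$$
On $Z$ define $Jb(x)=-\int_{x_n}^{4A}b(x',t)\,dt$, and set $Jb=0$ elsewhere. Like $b$, the function $Jb$ vanishes near the top and the side of $Z$. Thus $D_nJb=b$ in $\Omega$, and $D^\alpha b=D^\alpha D_n^{\ell-|\alpha|}J^{\ell-|\alpha|}b$ there. Collecting terms, we obtain
$$
\mathcal L(D)(\varphi v_\tau)=\sum_{|\alpha|=\ell}D^\alpha H^\tau_\alpha\quad\text{in }\Omega,
$$
where $H^\tau$ is bounded and vanishes outside $Z$.

By (4.7), $|H^\tau(x)|\le C\Phi(x')$. Moreover, in the part of $Z$ where $|x'|<3$, each $b$ vanishes unless $x_n\ge3A$, and such points lie at height at least $3$ above the graph. At these points, the interior estimate for $D^\beta v$ and (4.7) give $|b|\le C\|\Phi\|_1$. Therefore, uniformly in $\tau$,
$$
\|H^\tau\|_q\le C\|F\|_q,\qquad |H^\tau(x)|\le C\|F\|_q\quad\text{if }|x'|<3. \tag{4.8}
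$$

*Step 2: comparison with the potential.* Let $w_\tau=w_{H^\tau}$. Splitting the integral in (4.3) at $|y'|=3$ and using (4.8), we get
$$
|\nabla^kw_\tau|\le C\|F\|_q\quad\text{on }B(0,2).
$$
The function $\varphi v_\tau-w_\tau$ is a solution in $\Omega$ and is $C^k$ near $\overline\Omega$. By the uniqueness in Theorem 2.4,
$$
\varphi v_\tau=w_\tau+\mathcal U(\varphi v_\tau)-\mathcal Uw_\tau .
$$
Since $\varphi=1$ on $B(0,2)$, it follows that on $\Delta(0,1)$,
$$
\mathcal N_3^1v_\tau\le C\|F\|_q+\mathcal N_3(\mathcal U(\varphi v_\tau))+\mathcal N_3(\mathcal Uw_\tau). \tag{4.9}
$$

*Step 3: the limit $\tau\to0$.* Since $v$ is flat, $\nabla^k(\varphi v_\tau)\to0$ a.e. on $\partial\Omega$. By (4.7) and dominated convergence, this also holds in $L^2(\partial\Omega)$. Theorem 2.4 shows that the middle term of (4.9) tends to zero in $L^2$, and hence a.e. along a sequence.

Also $\mathcal N_3^1v\le\liminf\mathcal N_3^1v_\tau$ pointwise. Fatou's lemma, Lemma 4.4 and (4.8) now give $\|\mathcal N_3^1v\|_{L^s(\Delta(0,1))}\le C\|F\|_q$. This is (4.6). $\square$

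**Proof of Theorem 4.1.** Each application of (4.6) increases the reciprocal of the exponent by $1/(4n)$. Starting from $s=p$, we first reach an exponent $q\le2$ after $j\le2n$ applications. Put $\theta=\kappa^{-j}$.

If $P\in\Delta(Q,r)$, then $v$ is flat on $\Delta(P,r)\subset\Delta(Q,2r)$. These $j$ applications and Hölder's inequality give
$$
[\mathcal N_3^{\theta r}v]_{p,P,\theta r}\le C[\mathcal N_2v]_{2,P,r}\le C[\mathcal N_2v]_{2,Q,2r}.
$$
A bounded number of the balls $\Delta(P,\theta r)$ cover $\Delta(Q,r)$, and (4.2) follows. $\square$

## 5. The Proof of Theorem 1.6

Since $\mathcal N_2v\le(\nabla^kv)^*\le\mathcal N_3v$, inequality (1.5) implies (3.2) for every choice of $\gamma$. The version of (1.5) with $\Gamma_2$ on the left and $\Gamma_3$ on the right is (3.2) itself. In both cases Theorem 3.1 gives (i).

Conversely, assume (i). By Theorem 4.1, it remains to bound $|\nabla^kv(x)|$ by the right side of (1.5) when $P\in\Delta(Q,r)$, $x\in\gamma(P)$ and $|x-P|\ge\theta r$. For such $x$ we have $\delta(x)>\theta r/3$.

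If the regions are thick, (1.4) with $\rho=\theta r/3$ shows that $|\nabla^kv(x)|\le(\nabla^kv)^*$ on a subset of $\Delta(Q,2r)$ of measure at least $cr^d$. This gives the required bound.

If $\gamma=\Gamma_2$, then $\delta(x)>\theta r/2$. Hence $x\in\Gamma_3(P')$ for every $P'\in\Delta(P,\theta r/2)$, and $|\nabla^kv(x)|\le C[\mathcal N_3v]_{2,Q,2r}$. This completes the proof. $\square$

**Remark 5.1.** Thick regions always exist. Say that $x\in\gamma(P)$ if $P$ can be joined, by a path in $\partial\Omega$ of length less than $\delta(x)$, to a point $P_0$ with $x\in\Gamma_2(P_0)$. Then $\Gamma_2\subset\gamma\subset\Gamma_3$, and the sets $\{P:x\in\gamma(P)\}$ are open.

Given $\rho\le\delta(x)$, follow the path from $P$ for a length $\rho/2$, or to its end if it is shorter, and call the point reached $P_1$. Every $P'$ at path distance less than $\rho/2$ from $P_1$ lies in $\Delta(P,\rho)$ and satisfies $x\in\gamma(P')$. Since $\partial\Omega$ is Lipschitz, these points form a set of measure at least $c\rho^d$. This proves (1.4).

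**Remark 5.2.** For $\gamma=\Gamma_2$, (i) does not imply (1.5) in general. Let $\mathcal L(D)$ be the Laplacian and $\Omega=(-10,10)^{n-1}\times(0,3)$. By Dahlberg's theorem [D], (i) holds for every $p>2$. Fix $0<r<1$, and for $K\ge2$ let
$$
v=\operatorname{Im}\big(ze^{-Kz^2}\big),\qquad z=x_1+ix_n .
$$
This function is harmonic, vanishes on $\{x_n=0\}$, and satisfies $|v|\le Ce^{K(x_n^2-x_1^2)}$ in $\Omega$.

Let $P=(P_1,\dots,P_{n-1},0)\in\Delta(0,2r)$ and $x\in\Gamma_2(P)$. Since $\delta(x)\le3-x_n$, we have $x_n<2$ and
$$
(x_1-P_1)^2<3(2-x_n)(6-x_n)\le9(4-x_n^2).
$$
Hence $x_n^2-x_1^2\le4-P_1^2/10$, and so $(v)^*(P)\le Ce^{4K}e^{-KP_1^2/10}$.

On the other hand, if $|P_1|\le K^{-1/2}$, the point $(0,P_2,\dots,P_{n-1},2-1/K)$ lies in $\Gamma_2(P)$, and $v\ge e^{4K-4}$ there. So for $Q=0$ and large $K$, the left side of (1.5) is at least $c_re^{4K}K^{-1/(2p)}$, while the $L^2$ average on the right is at most $C_re^{4K}K^{-1/4}$. Their ratio tends to infinity with $K$.
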